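\documentclass[12pt]{article}
\usepackage{amssymb,amsmath,latexsym,mathrsfs}
\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lemma}[thm]{Lemma}
\newtheorem{remark}[thm]{Remark}
\newtheorem{cor}[thm]{Corollary}
\numberwithin{equation}{section}
\def\bZ{\mathbb Z}\def\bR{\mathbb R}\def\P{\mathbb P}\def\E{\mathbb E}\def\Q{\mathbb Q}
\def\sL{\mathscr L}\def\sE{\mathcal E}
\def\hL{\widehat{\mathscr L}}\def\hE{\widehat{\mathcal E}}
\def\hm{\widehat\mu}\def\hn{\widehat\nu}\def\hV{\widehat V}
\def\<{\langle}\def\>{\rangle}
\def\al{\alpha}\def\la{\lambda}\def\La{\Lambda}\def\ka{\kappa}\def\eps{\varepsilon}
\def\pf{\noindent{\bf Proof.} }
\def\qed{{\hfill $\Box$\medskip}}
\allowdisplaybreaks

\begin{document}
\title{\bf Heat kernel bounds and collisions on lattices with power law conductances: all exponents and all times}
\author{Claude}
\date{Autonomous unpublished manuscript}
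\maketitle

\begin{abstract}
We study the random walk on $\bZ^d$ with conductances $|e|^{-\al}$ and speed measure $|x|^{\al}$. We prove matching upper and lower heat kernel bounds for every real $\al$, every $d$, all times and all pairs of points. At the critical point $\al=-1$ this answers a question of Chen, and gives the exact exponential rate of decay together with its polynomial correction. The correction is $t^{-3/2}$ when $d=2$ and disappears when $d\ge25$. We also prove that two independent critical walks collide infinitely often only when $d=1$.
\end{abstract}
\noindent{\bf 2020 MR subject classification:} 60J27, 60G50, 35K08

\section{Introduction}
In \cite{D99}, Delmotte characterized the graphs on which the constant speed random walk has two-sided Gaussian bounds. When the jump rates are unbounded, upper bounds in terms of intrinsic metrics are known in great generality; see \cite{ADS,BHY,KR} and the survey \cite{Ro}. Matching lower bounds are less common. Chen \cite{Ch} obtained them for the following model.

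Let $\al\in\bR$, and write $|x|=|x|_\infty$ and $\<x\>=|x|\vee1$. Give the nearest neighbor edge $xy$ of $\bZ^d$ the conductance $\mu_{xy}=(|x|\vee|y|)^{-\al}$, and put $\nu_x=\<x\>^\al$. Let $X$ be the minimal Markov chain with generator
$$\sL f(x)=\frac1{\nu_x}\sum_{y\sim x}\mu_{xy}(f(y)-f(x)),$$
and let $p_t(x,y)=\P_x(X_t=y)/\nu_y$. Let $\rho$ be the path metric in which the edge $e$ has length $1/\mu_e$; it is comparable to the metric of \cite{Ch}. Its closed balls are denoted by $B_\rho(x,r)$, and $V_\rho(x,r)=\nu(B_\rho(x,r))$. Theorem 1.1 of \cite{Ch} says that if $\al>-1$ and $t\ge(\nu_x\vee\nu_y)\rho(x,y)$, then
\begin{equation}\label{e:chen}
\frac{c_1e^{-c_2\rho(x,y)^2/t}}{\sqrt{V_\rho(x,\sqrt t)V_\rho(y,\sqrt t)}}\le p_t(x,y)\le
\frac{c_3e^{-c_4\rho(x,y)^2/t}}{\sqrt{V_\rho(x,\sqrt t)V_\rho(y,\sqrt t)}}.
\end{equation}
For smaller $t$ it gives only an upper bound. The case $\al=-1$ is left open in \cite[Remark 1.2]{Ch}, and for $\al<-1$ the walk explodes. We know of no later two-sided bound for this model. In this paper we remove the restrictions on both $\al$ and $t$.

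Some spectral quantities are needed. Put $\sE(f)=\sum_e\mu_e(\nabla_ef)^2$ and $\|f\|^2=\sum_xf(x)^2\nu_x$. Let $\la$ be the infimum of $\sE(f)/\|f\|^2$ over finitely supported $f\ne0$. Write $m=(d-1)/2$. For $d\ge2$ and $\ka\ge0$ set
\begin{equation}\label{e:La}
\La(\ka)=\min_{g\in H^1(\mathbb S^{d-1})\setminus\{0\}}
\frac{\int\big(|\nabla g|_2^2+(m^2-\ka^2)g^2\big)|\zeta|\,d\zeta}{\int g^2|\zeta|^{-1}d\zeta},\qquad \La=\La(0),
\end{equation}
where the integrals are over the Euclidean unit sphere. For $d=1$ set $\La=0$. When $\al=-1$, put $\eps=1$ if there is $c>0$ such that
\begin{equation}\label{e:sub}
\sE(f)\ge\La\|f\|^2+cf(0)^2\quad\text{for all finitely supported }f,
\end{equation}
and put $\eps=0$ otherwise.

The on-diagonal factor is defined as follows. If $t\le\<x\>^{2+2\al}$, let
$$\Theta_t(x)=\<x\>^{-\al}\big(1+t\<x\>^{-2\al}\big)^{-d/2}.$$
If $t>\<x\>^{2+2\al}$, let
$$\Theta_t(x)=\begin{cases}
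t^{-(d+\al)/(2+2\al)},&\al>-1;\\
e^{-\La t}\,t^{-1/2}\<x\>^{1-d}\big(1\wedge t^{-1}\log^2(2\<x\>)\big)^\eps,&\al=-1;\\
e^{-\la t}\<x\>^{2(2-d+\al)}(t\wedge1)^{-(4-d+3\al)/(2+2\al)},&\al<-1.
\end{cases}$$
For the off-diagonal factor, write $n=|x-y|$, $b=\<x\>\vee\<y\>$ and $a=\<x\>\wedge\<y\>$, except that $a=1$ when $d=1$ and $xy<0$. If $\al>-1$, or $b\le2a$, or $t\le b^{1+2\al}$, let
\begin{equation}\label{e:Phi1}
\Phi_t(x,y)=n\log\big(1+nb^{2\al}/t\big).
\end{equation}
In the remaining cases, let
\begin{equation}\label{e:Phi2}
\Phi_t(x,y)=\begin{cases}
\rho(x,y)^2/t,&t\ge a^{1+2\al};\\
t^{-1}\log^2(2bt),&t<a^{1+2\al},\ \al=-1;\\
t^{1/(1+2\al)},&t<a^{1+2\al},\ \al<-1.
\end{cases}
\end{equation}

\begin{thm}\label{t:main}
Let $\al\in\bR$, $d\ge1$, $x,y\in\bZ^d$ and $t>0$. If $\al=-1$ and $\la<\La$, assume that $t\le1$. Then
$$c_1\sqrt{\Theta_t(x)\Theta_t(y)}\,e^{-c_2\Phi_t(x,y)}\le p_t(x,y)\le c_3\sqrt{\Theta_t(x)\Theta_t(y)}\,e^{-c_4\Phi_t(x,y)},$$
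where the constants $c_i>0$ depend only on $\al$ and $d$.
\end{thm}

In the one excluded case, an eigenfunction contributes a second term.

\begin{thm}\label{t:eig}
Let $\al=-1$ and $\la<\La$. Define $\ka_0>0$ by $\La(\ka_0)=\la$, and let $v=-\La'(\ka_0)>0$. Write $\ell=\log(\<x\>\<y\>)$ and
$$\Psi(c)=(\<x\>\<y\>)^{-m}\Big(t^{-1/2}e^{-\La t-c\rho(x,y)^2/t}+e^{-\la t-\ka_0\ell-c(\ell-vt)_+^2/t}\Big).$$
Then $c_1\Psi(c_2)\le p_t(x,y)\le c_3\Psi(c_4)$ for all $x,y\in\bZ^d$ and $t\ge1$.
\end{thm}

Both situations occur.

\begin{thm}\label{t:dim}
Let $\al=-1$ and $d\ge2$. Then $0<\la\le\La$.\\
(1) If $d=2$, then $\la=\La$ and $\eps=1$. Thus $p_t(0,0)\asymp t^{-3/2}e^{-\la t}$ for $t\ge1$.\\
(2) If $d\ge25$, then $\la\le d<\La$. Thus $p_t(0,0)\asymp e^{-\la t}$.
\end{thm}

These theorems answer the question of \cite{Ch}.

\begin{cor}\label{c:q}
Let $\al=-1$, and consider (\ref{e:chen}) in the range $t\ge(\nu_x\vee\nu_y)\rho(x,y)$.\\
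(1) If $d\ge2$, the upper bound holds and the lower bound fails.\\
(2) If $d=1$, the lower bound holds and the upper bound fails. However, both bounds hold for all $x,y$ when $t\ge1$.
\end{cor}

\begin{remark}
(1) For $\al>-1$, Theorem \ref{t:main} supplies the missing lower bound at small times. For $-1<\al<0$ it also extends (\ref{e:chen}) to $t\ge(\nu_x\wedge\nu_y)\rho(x,y)$, and by (\ref{e:Phi1}) this threshold has the optimal order.\\
(2) For $\al=-1$ and $3\le d\le24$ our bounds are still two-sided, but we do not decide whether $\la<\La$, nor the value of $\eps$. The constants $c_2,c_4$ are not optimized.
\end{remark}

We turn to collisions. Let $X'$ be an independent copy of $X$. The walks collide infinitely (finitely) often if the set $\{t:X_t=X'_t\}$ is almost surely unbounded (bounded). For $\al>-1$ they collide infinitely often exactly when $d\le2$, by \cite[Theorem 1.3]{Ch}. In the plane this property is lost at the critical point.

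\begin{thm}\label{t:col}
Let $\al=-1$. Then $X$ and $X'$ collide infinitely often if $d=1$, and finitely often if $d\ge2$.
\end{thm}

There are related results in other settings. Heat kernels of diffusions with power coefficients are estimated in \cite{Bo,MS}. Koralov and Vainberg \cite{KV} found a transition across a space-time cone, like the one in Theorem \ref{t:eig}, for the Laplacian on $\bR^d$ with a compactly supported potential. Theorem \ref{t:dim} compares a lattice Hardy constant with its continuum counterpart, see (\ref{e:hardy}). For the classical Hardy inequality, such a comparison is also known to depend on the dimension \cite{Al,Gu}.

Section 2 contains metric and volume estimates for Doob transforms of $X$. The use of such transforms, and the separate treatment of balls near and far from a singular point, follow Grigor'yan and Saloff-Coste \cite{GS1,GS2}. In Section 3 we prove a near diagonal lower bound for the transformed walks. In Section 4 we deduce two-sided bounds by the methods of Fabes and Stroock \cite{FS} and Davies \cite{Da}. Section 5 constructs the transform needed at $\al=-1$. The theorems are proved in Sections 6--8.

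The letters $c,C$ denote positive constants which depend only on $\al$ and $d$ and may change from line to line. We write $f\asymp g$ if $cg\le f\le Cg$. Boxes are denoted by $B(x,R)=\{y\in\bZ^d:|y-x|\le R\}$, hitting times by $T_D$, and exit times by $\tau_D$.

\section{Metric and volume estimates}
For $s>0$ define a metric by
$$\rho_s(x,y)=\inf_\gamma\sum_{e\in\gamma}\log(1+s/\mu_e),$$
where $\gamma$ runs over the paths from $x$ to $y$. Then $\rho_s\le s\rho$, and by concavity $\rho_s/s$ is nonincreasing in $s$.

\begin{lemma}\label{l:metric}
Let $x\ne y$.\\
(1) If $\al>-1$ or $b\le2a$, then $\rho(x,y)\asymp nb^\al$. If $b>2a$, then $\rho(x,y)\asymp\log(b/a)$ for $\al=-1$, and $\rho(x,y)\asymp a^{1+\al}$ for $\al<-1$.\\
(2) If $s=(\Phi_t(x,y)/t)^{1/2}$, then $\rho_s(x,y)\asymp\Phi_t(x,y)$.\\
(3) We have $\Phi_t\le C\rho^2/t$. If $\al=-1$ and $t\ge1$, then $\Phi_t\asymp\rho^2/t$.
\end{lemma}
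\pf Let $\varphi(r)$ be $r$ or $\log(1+sr)$. Uniformly in $s$, the distance from $x$ to $y$ with edge lengths $\varphi(1/\mu_e)$ is comparable to
\begin{equation}\label{e:dist}
n\varphi(b^\al)\quad\text{if }b\le2a,\qquad\quad \sum_{a<k\le b}\varphi(k^\al)\quad\text{if }b>2a.
\end{equation}
Indeed, in any path the $\lceil n/4\rceil$ edges next to the outer endpoint have $1/\mu_e\asymp b^\al$. The path also has an edge between the levels $|z|=k-1$ and $|z|=k$ for each $a<k\le b$. This gives the lower bounds. If $b\le2a$, there is a path of $O(n)$ edges on which $\<z\>\asymp b$. If $b>2a$, there is a path with boundedly many edges at each level $k\in(a,b]$, and $O(a)$ further edges on which $\<z\>\asymp a$. This gives the upper bounds.

Let $b>2a$, so that $n\asymp b$. If $\al>-1$, the sum in (\ref{e:dist}) is comparable to $n\varphi(b^\al)$, by Jensen's inequality. Part (1) follows. If $\al\le-1$, splitting the sum at $k=s^{-1/\al}$ gives
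$$\rho_s(x,y)\asymp\begin{cases}
n\log(1+sb^\al),&sb^\al\ge c;\\
s\log\big(2+b/(a\vee s)\big),&sb^\al\le C,\ \al=-1;\\
s\,(a\vee s^{-1/\al})^{1+\al},&sb^\al\le C,\ \al<-1.
\end{cases}$$

Now take $s$ as in (2). In the case (\ref{e:Phi1}), put $u=nb^{2\al}/t$. Then $sb^\al=(u\log(1+u))^{1/2}$, so $\rho_s\asymp n\log(1+sb^\al)\asymp n\log(1+u)$. In the first line of (\ref{e:Phi2}) we have $s=\rho/t$. This is at most $Ca^{-\al}$ if $\al<-1$, and at most $Ca\log(b/a)$ if $\al=-1$, so $\rho_s\asymp s\rho$. In the second line $s=t^{-1}\log(2bt)\in[ca,Cb]$, so $\rho_s\asymp s\log(2bt)$. In the third line $s^{-1/\al}=\Phi_t\in(a,b)$, so $\rho_s\asymp s^{-1/\al}$. This proves (2). Part (3) follows from (1), (2) and $\rho_s\le s\rho$.\qed

Let $h>0$ satisfy $h(x)\asymp h(y)$ whenever $\<x\>\le\<y\>\le2\<x\>$. Set
$$\hm_{xy}=h(x)h(y)\mu_{xy},\qquad\hn_x=h(x)^2\nu_x.$$
Let $Y$ be the minimal walk with these weights. We write $\hL$, $\hE$ and $q_t$ for its generator, its energy and its transition density with respect to $\hn$. The density of $Y$ killed on leaving $D$ is $q^D_t$. Since $h^{-1}\sL(hf)=\hL f+(\sL h/h)f$, the Feynman--Kac formula on finite sets and monotone convergence give
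\begin{equation}\label{e:FK}
p_t(x,y)=\frac{h(x)h(y)}{\hn_y}\,\E_x\Big[\exp\Big(\int_0^t\frac{\sL h}h(Y_s)\,ds\Big);Y_t=y\Big].
\end{equation}
The metric $\rho$ is adapted to $Y$, in the sense that
\begin{equation}\label{e:adapt}
\hm_e\mu_e^{-2}\asymp\hn_x\quad\text{for }x\in e.
\end{equation}
In particular, $\hE(f)\le C\hn(D)$ if $f$ vanishes off $D$ and is $1$-Lipschitz for $\rho$.

Put
$$A_j=\{x:2^j\le\<x\><2^{j+1}\},\quad M_j=\hn(A_j),\quad L_j=2^{j(1+\al)},\quad L(x)=\<x\>^{1+\al},$$
and $\hV(x,r)=\hn(B_\rho(x,r))$. We call $h$ {\it admissible} if
$$h(x)\asymp\begin{cases}1,&\al>-1;\\ \<x\>^{-m}\log^\beta(2\<x\>),&\al=-1;\\ \<x\>^{2-d+\al},&\al<-1.\end{cases}$$
Here the {\it type} $\beta$ is $0$ or $1$, and $\beta=0$ if $d=1$. In the three cases,
\begin{equation}\label{e:M}
M_j\asymp2^{j(d+\al)},\qquad M_j\asymp(j+1)^{2\beta},\qquad M_j\asymp2^{j(4-d+3\al)}.
\end{equation}
The first sequence grows geometrically and the third decays geometrically.

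\begin{lemma}\label{l:vol}
Let $h$ be admissible. If $r\le L(x)$, then $\hV(x,r)\asymp\hn_x(1+r\<x\>^{-\al})^d$. If $r\ge L(x)$, then
$$\hV(x,r)\asymp\begin{cases}r^{(d+\al)/(1+\al)},&\al>-1;\\ r\,(r+\log(2\<x\>))^{2\beta},&\al=-1;\\ (r\wedge1)^{(4-d+3\al)/(1+\al)},&\al<-1.\end{cases}$$
Hence there is $N$ such that $\hV(x,r)\le C(r/r')^N\hV(z,r')$ for $z\in B_\rho(x,r)$ and $r'\le r$.
\end{lemma}
\pf We use Lemma \ref{l:metric}(1). For $r\le cL(x)$ the ball lies between two boxes centered at $x$ with radii comparable to $r\<x\>^{-\al}$. Let $x\in A_j$ and $r\ge CL(x)$. Up to a constant factor in $r$, the ball is the union of the $A_i$ with $L_i\le r$ if $\al\ne-1$, and with $|i-j|\le r$ if $\al=-1$. (When $d=1$, it may contain only the halves of these sets on the side of $x$.) Now sum (\ref{e:M}). The two formulas have the same order when $r\asymp L(x)$, so monotonicity covers that range.\qed

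\section{Near diagonal lower bounds}
We recall some results of Delmotte \cite{D97,D99}. Consider a walk on $\bZ^d$ whose conductances and speed measure lie between two positive constants. After adding loops and rescaling time, it has constant speed. On boxes it satisfies the elliptic and parabolic Harnack inequalities, and the $L^2$ mean value inequality for nonnegative subharmonic functions. It also satisfies the resulting bounds on killed heat kernels and mean exit times. In a region where $\<\cdot\>\asymp\<z\>$, $Y$ is such a walk on the time scale $\<z\>^{2\al}$.

Let $S(w)=\{z:|z|=|w|\}$ if $d\ge2$, and $S(w)=\{w\}$ if $d=1$. We obtain the following.

\medskip\noindent(D1) If $1\le R\le|z|/4$, $y,y'\in B(z,R)$ and $t\ge t_R:=R^2|z|^{2\al}$, then
$$q_t^{B(z,2R)}(y,y')\ge ce^{-Ct/t_R}/\hn(B(z,R)).$$
(D2) If $u\ge0$, $\eta\ge0$ and $\hL u\ge-\eta$ on $B=B(z,|z|/2)$, then
$$u(z)\le C[u]_z+C\eta L(z)^2,\quad\text{where }\ [u]_z^2=\<z\>^{-d}\sum_{y\in B(z,|z|/2+1)}u(y)^2.$$
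(Apply the mean value inequality to $(u-\eta\E_\cdot\tau_B)_+$.)

\medskip\noindent(D3) Let $d\ge2$, $w\ne0$ and $L=L(w)$. If $u\ge0$ solves $\partial_tu=\hL u$ on $[t-L^2,t+L^2]\times\{|w|/2<|z|<2|w|\}$, then
$$u(t,w_1)\le Cu(t+L^2,w_2)\quad\text{for }w_1,w_2\in S(w).$$
(Chain boundedly many boxes.) This applies in particular to harmonic functions.

\medskip
For $z\in A_j$ and $w\in A_k$, let $\mathcal R(z,w)=\sum_{i=j\wedge k}^{j\vee k}L_i^2/M_i$. If $d=1$ and $zw<0$, start the sum at $i=0$. The next lemma does not require $h$ to be admissible, so it applies to $X$ itself.

\begin{lemma}\label{l:res}
(1) If $u$ vanishes on $S(w)$, then $[u]_z^2\le C\mathcal R(z,w)\hE(u)$.\\
(2) Let $|w|\ge2|z|\ge2$, with $zw>0$ if $d=1$. The effective resistance between $B(0,|z|)$ and $\{y:|y|\ge|w|\}$ is comparable to $\mathcal R(z,w)$. So $Y$ is recurrent if and only if $\sum_iL_i^2/M_i=\infty$.\\
(3) If $D$ is finite and disjoint from $S(w)$, then for all $y$,
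$$\E_y\int_0^{\tau_D}1_{A_j}(Y_s)\,ds\le CM_j\max_{z\in A_j\cap D}\mathcal R(z,w).$$
\end{lemma}
\pf (1) For $d=1$ this is the Cauchy--Schwarz inequality. For $d\ge2$ we use P\'olya's urn, as in \cite{LP}. It gives a random increasing path from $0$ whose $k$th vertex is uniform on $\{y\in\bZ_+^d:|y|_1=k\}$. Reflect this path into a uniformly chosen orthant and call it $\gamma$. Then $\P(y\in\gamma)\asymp\<y\>^{1-d}$, the path meets $S(w)$, and it has $O(2^i)$ vertices in $A_i$.

For $e=yy'$ put $\pi_e=(|y|\vee|y'|)^{1-d}$. The sum of $\pi_e/\hm_e$ over the edges of $\gamma$ meeting $A_i$ is at most $CL_i^2/M_i$. So each of the $O(\<z\>)$ points $y\in\gamma\cap B(z,|z|/2+1)$ satisfies
$$u(y)^2\le C\mathcal R(z,w)\sum_{e\in\gamma}\pi_e^{-1}\hm_e(\nabla_eu)^2.$$
Sum over these points and take expectations.

(2) The upper bound follows from (1) and Dirichlet's principle. The lower bound is the Nash-Williams inequality for the edges between consecutive levels.

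(3) Call the left side $u(y)$. Then $\hL u\ge-1$ everywhere, $u$ is maximal at some $z\in A_j\cap D$, and $\hE(u)=\sum_{A_j}u\hn\le M_ju(z)$. By (1) and (D2),
$$u(z)\le C\big(M_j\mathcal R(z,w)u(z)\big)^{1/2}+CL_j^2.$$
Since $L_j^2\le M_j\mathcal R(z,w)$, the claim follows.\qed

\begin{prop}\label{p:LLE}
Let $h$ be admissible. There is $K\ge1$ such that, for all $x\in\bZ^d$, $r>0$, $y,z\in B_\rho(x,r)$ and $t\ge Kr^2$,
$$q_t^{B_\rho(x,Kr)}(y,z)\ge e^{-Kt/r^2}/\hV(x,r).$$
\end{prop}
\pf Constant factors can be absorbed by increasing $K$. Fix $\delta>0$ so small that, for $r\le\delta L(x)$, we have $B_\rho(x,r)\subset B(x,R)$ with $R=Cr\<x\>^{-\al}\le\<x\>/4$. For such $r$ the result follows from (D1) if $R\ge1$. If $R<1$, the ball is $\{x\}$, and the result holds because the jump rate at $x$ is at most $Cr^{-2}$.

Let $r>\delta L(x)$. When $\al<-1$, assume for now that $r\le r_0$, a small constant. We claim that there is a finite set $U\subset B_\rho(x,Cr)$, containing a $\rho$-ball of radius $cr$, such that every $w\in U$ satisfies $L(w)\le Cr$ and
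\begin{equation}\label{e:hit}
\P_y\big(T_{S(w)}\le Cr^2,\ T_{S(w)}<\tau_{B_\rho(x,Cr)}\big)\ge\tfrac13\quad\text{for all }y\in B_\rho(x,r).
\end{equation}
Let $x\in A_j$, and let $K_0$ be a large constant.

Case I: $d=1$ and $\al\ge-1$; or $d\ge2$, $\al=-1$ and $r\le(j+1)/K_0$. Take $U=B_\rho(x,r)$ and $D=B_\rho(x,K_0r)$. Put $M=1$ if $d=1$, and $M=M_j$ otherwise. For $y,w\in U$ we have
$$L(y)\le Cr,\qquad \mathcal R(y,w)\le Cr/M,\qquad\hn(D)\le CMK_0r,$$
with $C$ independent of $K_0$. Also $S(w)$ and $B(y,|y|/2)$ lie in $B_\rho(x,K_0r/2)$. The function
$$f(y)=\E_y\big[e^{-T_{S(w)}/(K_0r)^2};T_{S(w)}<\tau_D\big]$$
minimizes $\hE(f)+(K_0r)^{-2}\sum f^2\hn$ among functions equal to $1$ on $S(w)$ and to $0$ off $D$. Comparing with a Lipschitz cutoff gives $\hE(f)\le CM/(K_0r)$. Moreover $\hL(1-f)\ge-(K_0r)^{-2}$ on $D$. By (D2) and Lemma \ref{l:res}(1),
$$1-f(y)\le CK_0^{-1/2}+CK_0^{-2}\le\tfrac14\quad\text{for }y\in U,$$
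once $K_0$ is large. Since $\frac34-e^{-1}>\frac13$, we get (\ref{e:hit}).

Case II: all other cases. We choose an index $k\ge1$ and the set $U$ as follows.
\begin{itemize}
\item If $\al>-1$, take $L_k\asymp r$ with $B_\rho(x,r)\subset\bigcup_{i<k}A_i$, and $U=A_k$.
\item If $\al=-1$, take $k\asymp r$ with $B_\rho(x,r)\subset\bigcup_{i<k}A_i$, and $U=\bigcup_{i=k}^{2k}A_i$.
\item If $\al<-1$, take $L_k\asymp r$ with $B_\rho(x,r)\subset\bigcup_{i>k}A_i$, and $U=A_k$. For $d=1$ the ball lies on one side of the origin, and we keep only that half of $A_k$.
\end{itemize}
For $w\in U$, the component of $\bZ^d\setminus S(w)$ containing $B_\rho(x,r)$ lies in $B_\rho(x,Cr)$. We apply Lemma \ref{l:res}(3) to this component. When $\al<-1$ we exhaust it by finite sets, noting that $Y$ is recurrent. For $\al\ge-1$ and $w\in A_{k'}$, (\ref{e:M}) gives
$$\E_yT_{S(w)}\le C\sum_{i\le k'}\frac{L_i^2}{M_i}\sum_{l\le i}M_l\le Cr^2.$$
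For $\al<-1$ it gives
$$\E_yT_{S(w)}\le C\sum_{i\ge k}\frac{L_i^2}{M_i}\sum_{l\ge i}M_l\le Cr^2.$$
Markov's inequality yields (\ref{e:hit}), and the claim is proved.

By (\ref{e:adapt}) and volume doubling, a test function $(cr-\rho(o,\cdot))_+$ shows that the first Dirichlet eigenvalue of $U$ is at most $Cr^{-2}$. Choose $w\in U$ where the first eigenfunction is largest. Then
$$q^U_s(w,w)\ge e^{-Cs/r^2}/\hn(U)\quad\text{for all }s\ge0.$$
Now let $D=B_\rho(x,Kr)$ with $K$ large. Use (\ref{e:hit}) and the strong Markov property, first from $y$ and then, by symmetry, from $z$. If $d\ge2$, use also (D3) in each variable. For $t\ge Kr^2$ we obtain
$$q_t^D(y,z)\ge\frac19\inf_{\substack{w_1,w_2\in S(w)\\ t-2Cr^2\le s\le t}}q_s^D(w_1,w_2)\ge\frac{ce^{-Ct/r^2}}{\hn(U)}\ge\frac{ce^{-Ct/r^2}}{\hV(x,r)}.$$

It remains to treat $\al<-1$ and $r>r_0$. Finitely many balls $B_\rho(x_i,r_0)$ cover $\bZ^d$, and $q_1(x_i,x_l)>0$ for all $i,l$. The case $r=r_0$ therefore gives $q_{t_0}(y,z)\ge c$ for all $y,z$, where $t_0=2Kr_0^2+1$. As $Y$ does not explode, the same bound holds for all $t\ge t_0$. This is enough, because $\rho$ is bounded and $\hV(x,r_0)\ge c$.\qed

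\section{Off-diagonal estimates}
In this section $h$ is admissible and $K$ is the constant of Proposition \ref{p:LLE}.

\begin{lemma}\label{l:har}
Let $o\in\bZ^d$ and $u(t,z)=q_t(o,z)$. If $\rho(x,y)\le r$ and $t\ge r^2$, then $u(t,x)\le Cu(t+Kr^2,y)$.
\end{lemma}
\pf The function $u$ is bounded, since $q_t(o,z)\le1/\hn_o$. Multiply it by a constant so that $u(t+Kr^2,y)=1$. Proposition \ref{p:LLE} gives
\begin{equation}\label{e:weak}
\sum_{z\in B_\rho(x,r)}u(s,z)\hn_z\le C_1\hV(x,r)\quad\text{for }t-r^2\le s\le t.
\end{equation}
Suppose that $u(s,z)=H$ is large, where $s\in[t-r^2/2,t]$ and $z\in B_\rho(x,r/2)$. By Lemma \ref{l:vol} we can choose $C_2$ such that $r'=C_2H^{-1/N}r$ satisfies $H\hV(z,r')\ge4C_1\hV(x,r)$.

By (\ref{e:weak}), $B_\rho(z,r')\ne\{z\}$. Adjacent edges have comparable lengths, so all neighbors of $B_\rho(z,Kr')$ lie in $B_\rho(z,C_3r')$. Let $H'$ be the supremum of $u$ on $[s-Kr'^2,s]\times B_\rho(z,C_3r')$.

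Again by (\ref{e:weak}), $u(s-Kr'^2,\cdot)\le H/2$ on a subset of $B_\rho(z,r')$ having at least half of its measure. With probability at least $c_0=e^{-K^2}/2$, the walk from $z$ is in this subset at time $Kr'^2$ and has not left $B_\rho(z,Kr')$. The strong Markov property gives $H\le c_0H/2+(1-c_0)H'$. So the cylinder defining $H'$ contains a point where $u\ge(1+c_0/4)H$.

Iterate this step from $(t,x)$. The radii $r'$ decay geometrically. If $u(t,x)$ exceeds a large constant, all the points stay in $[t-r^2/2,t]\times B_\rho(x,r/2)$. Then $u$ is unbounded, a contradiction.\qed

\begin{thm}\label{t:q}
For all $x,y\in\bZ^d$ and $t>0$,
$$\frac{ce^{-C\Phi_t(x,y)}}{\sqrt{\hV(x,\sqrt t)\hV(y,\sqrt t)}}\le q_t(x,y)\le\frac{Ce^{-c\Phi_t(x,y)}}{\sqrt{\hV(x,\sqrt t)\hV(y,\sqrt t)}}.$$
\end{thm}
\pf Write $\Phi=\Phi_t(x,y)$. For $s>0$ let $\phi=\rho_s(x,\cdot)\wedge\rho_s(x,y)$. Then $\cosh(\nabla_e\phi)-1\le s^2/(2\mu_e^2)$. By (\ref{e:adapt}), for finitely supported $f$,
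$$\hE(e^\phi f,e^{-\phi}f)\ge-\sum_{e=zz'}\hm_e\big(f(z)^2+f(z')^2\big)(\cosh(\nabla_e\phi)-1)\ge-Cs^2\sum f^2\hn.$$
So $e^\phi e^{t\hL}e^{-\phi}$ has norm at most $e^{Cs^2t}$ on $\ell^2(\hn)$.

By Lemma \ref{l:har}, $q_t(x,y)\le Cq_{(1+2K)t}(x',y')$ for $x'\in B_\rho(x,\sqrt t)$ and $y'\in B_\rho(y,\sqrt t)$. For these points $\phi(y')-\phi(x')\ge\rho_s(x,y)-2s\sqrt t$. Averaging over $x'$ and $y'$ gives
$$q_t(x,y)\sqrt{\hV(x,\sqrt t)\hV(y,\sqrt t)}\le C\exp\big(Cs^2t-\rho_s(x,y)\big).$$
Take $s=\delta(\Phi/t)^{1/2}$ with $\delta\le1$. By Lemma \ref{l:metric}(2) the exponent is at most $(C\delta^2-c\delta)\Phi$. A small $\delta$ gives the upper bound.

For the lower bound, Proposition \ref{p:LLE} gives $q_t(x,x)\ge c/\hV(x,\sqrt t)$. Let $x\ne y$, $s=C_1((\Phi\vee1)/t)^{1/2}$ with $C_1\ge1$, and $r=1/s$. By Lemma \ref{l:metric}(2), $\rho_s(x,y)\le CC_1(\Phi\vee1)$.

Choose a path from $x$ to $y$ with $\sum\log(1+s/\mu_e)\le2\rho_s(x,y)$. Cut it greedily into $k$ pieces, each of which has $\rho$-length at most $r$ or is a single edge longer than $r$. Two consecutive pieces have total length more than $r$, so they contribute at least $\log2$ to the sum. Hence $k\le CC_1(\Phi\vee1)$. Fix $C_1$ so large that $kKr^2\le t/2$.

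Starting from $q_{t-kKr^2}(x,x)\ge q_t(x,x)$, move the second variable along the path, spending time $Kr^2$ on each piece. A short piece costs a constant factor, by Lemma \ref{l:har}. At the ends of a long edge $e$, all jump rates are comparable to $\mu_e^2\le r^{-2}$. So the walk crosses $e$, and makes no other jump in time $Kr^2$, with probability at least $c(s/\mu_e)^{-2}$. Therefore
$$q_t(x,y)\ge c^ke^{-4\rho_s(x,y)}q_t(x,x)\ge ce^{-C\Phi}/\hV(x,\sqrt t).$$
Exchange $x$ and $y$ and take the geometric mean.\qed

\section{Positive solutions at the critical point}
In this section $\al=-1$ and $d\ge2$. The minimum in (\ref{e:La}) is a simple eigenvalue, so it is analytic in $\ka^2$. It is also an infimum of affine functions of $\ka^2$ with slopes in $[-1,-1/d]$, and $\La(m)=0$. Writing $\omega(\ka)=\La-\La(\ka)$, we get
\begin{equation}\label{e:omega}
m^2/d\le\La\le m^2,\qquad\omega'(\ka)\ge2\ka/d,\qquad\omega''(\ka)\ge2/d.
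\end{equation}
The number $\La$ is the best constant in the Hardy inequality
\begin{equation}\label{e:hardy}
\int_{\bR^d}|z|\,|\nabla G|_2^2\,dz\ge\La\int_{\bR^d}\frac{G^2}{|z|}\,dz,\qquad G\in C_c^\infty(\bR^d\setminus\{0\}).
\end{equation}
To see this, put $G(e^u\zeta)=e^{-mu}g(u,\zeta)$. The two integrals become
$$\iint\big((\partial_ug)^2+|\nabla_\zeta g|_2^2+m^2g^2\big)|\zeta|\,du\,d\zeta\quad\text{and}\quad\iint g^2|\zeta|^{-1}du\,d\zeta,$$
and $g$ may vary arbitrarily slowly in $u$. By approximation, (\ref{e:hardy}) holds for all compactly supported Lipschitz functions on $\bR^d$.

The continuum operator has explicit homogeneous solutions. They need not be $C^2$ where $|z|$ is not smooth, so we correct them there in order to obtain lattice solutions.

\begin{lemma}\label{l:sol}
There is a box $F=B(0,n_0)$ with the following property. For each $\ka\in[0,m+1]$ there is a function $f_\ka$ such that $\sL f_\ka=-\La(\ka)f_\ka$ off $F$, and $f_\ka(x)\asymp\<x\>^{-m-\ka}$ uniformly in $\ka$.
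\end{lemma}
\pf Let $g_\ka>0$ be the minimizer in (\ref{e:La}) with maximum $1$, and set $\psi_\ka(r\zeta)=r^{-m-\ka}g_\ka(\zeta)$. Separating variables shows that, weakly on $\bR^d\setminus\{0\}$,
\begin{equation}\label{e:pde}
|z|\,{\rm div}(|z|\nabla\psi_\ka)=-\La(\ka)\psi_\ka.
\end{equation}
The coefficients are locally Lipschitz. By Harnack's inequality and the interior gradient estimates \cite[Chapter 8]{GT}, $\psi_\ka\asymp|z|^{-m-\ka}$ and $\psi_\ka\in C^{1,1/2}_{\rm loc}$, uniformly for $\ka\le m+2$.

Let $l$ run over the linear forms $z_i\pm z_j$, $i<j$, and put $\sigma(z)=\min_l|l(z)|$. On a ball of radius $c\sigma(z)$ about $z$, the norm $|\cdot|$ is linear. Apply the interior Schauder estimates on this ball to $\psi_\ka$ minus its first order Taylor polynomial at $z$. Together with homogeneity, this gives
\begin{equation}\label{e:der}
|D^k\psi_\ka(z)|\le C\psi_\ka(z)|z|^{-3/2}\sigma(z)^{3/2-k},\qquad k=2,3.
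\end{equation}

Let $\Delta$ be the lattice Laplacian. At a lattice point with $|x|=n\ge1$,
\begin{equation}\label{e:gen}
\sL f(x)=n^2\Delta f(x)+n\sum_{y\sim x,\,|y|>n}(f(y)-f(x)).
\end{equation}
If $\sigma(x)\ge2$, compare (\ref{e:gen}) with (\ref{e:pde}) using Taylor's formula and (\ref{e:der}). If $\sigma(x)\le1$, use the $C^{1,1/2}$ bound. In both cases, for $n\ge2$,
\begin{equation}\label{e:err}
|(\sL+\La(\ka))\psi_\ka|\le C\psi_\ka\,n^{1/2}(1+\sigma)^{-3/2}.
\end{equation}
Define $\chi(x)=|x|_2^{-m-\ka-3/2}\sum_l|l(x)|^{5/4}$. Then $\chi\le C\psi_\ka n^{-1/4}$. Since $\Delta|l|^{5/4}\ge c(1+|l|)^{-3/4}$, the discrete product rule gives
$$(\sL+\La(\ka))\chi\ge\psi_\ka\big(cn^{1/2}(1+\sigma)^{-3/4}-Cn^{-1/4}\big).$$
Set $\eta=\psi_{\ka+1/8}+C_1\chi$. We have $\psi_{\ka+1/8}\asymp\psi_\ka n^{-1/8}$ and $\La(\ka)-\La(\ka+\frac18)\ge1/(64d)$. Use (\ref{e:err}) for both $\ka$ and $\ka+\frac18$, and choose first $C_1$ and then $n_0$ large. For $n\ge n_0$ we obtain
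$$(\sL+\La(\ka))\eta\ge|(\sL+\La(\ka))\psi_\ka|,\qquad0\le\eta\le\psi_\ka/2.$$
Thus $\psi_\ka-\eta$ is a supersolution, and it dominates the subsolution $(\psi_\ka+\eta)/3$.

Consider the map which keeps the values of $f$ on $\{|x|=n_0\}$ and, for $|x|>n_0$, replaces $f(x)$ by
$$\frac{\sum_y\mu_{xy}f(y)}{\sum_y\mu_{xy}-\La(\ka)\nu_x}.$$
It preserves order if $n_0$ is large. Its iterates from $\psi_\ka-\eta$ decrease to a solution $f_\ka$ with $\psi_\ka/3\le f_\ka\le\psi_\ka$. Set $f_\ka=1$ on $\{|x|<n_0\}$.\qed

\begin{prop}\label{p:h}
There are $\theta\ge0$ and an admissible $h$ of type $\eps$ such that $\sL h=(\theta1_F-\La)h$. Moreover, $\theta>0$ if and only if $\la<\La$.
\end{prop}
\pf We use the Allegretto--Piepenbrink theorem \cite{KPP}. On an infinite, connected, locally finite graph, it says that the following are equivalent: a Schr\"odinger form is nonnegative on finitely supported functions; its equation has a positive supersolution; its equation has a positive solution.

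Let $Q_\theta(f)=\sE(f)-\La\|f\|^2+\theta\|f1_F\|^2$. For large $\theta$, the function $f_0$ of Lemma \ref{l:sol} is a supersolution. Let $\theta$ be the least nonnegative number with $Q_\theta\ge0$, and let $h$ be a positive solution. Clearly $\theta>0$ exactly when $\la<\La$.

To see that $h$ is admissible, consider first the walk $Y$ obtained from $f_0$. It is recurrent by Lemma \ref{l:res}(2), and $u=h/f_0$ is harmonic for it off $F$. Let $u_0(x)=\E_xu(Y_{T_F})\asymp1$ and $u_1=u-u_0$. Then $u_1\ge0$ by Fatou's lemma, $u_1=0$ on $F$, and $u_1$ is harmonic off $F$. If $u_1\equiv0$, then $h$ has type $0$. Otherwise $u_1>0$ off $F$. For large $|w|$, optional stopping, (D3) and Lemma \ref{l:res}(2) give
$$\sum_{x\in F,\,y\notin F}\hm_{xy}u_1(y)\asymp u_1(w)\sum_{x\in F,\,y\notin F}\hm_{xy}\P_y(T_{S(w)}<T_F)\asymp\frac{u_1(w)}{\log|w|}.$$
So $u_1(w)\asymp\log|w|$, and $h$ has type $1$.

Now transform by $h$. Summation by parts gives $Q_\theta(hf)=\hE(f)$. By Lemma \ref{l:res}(2), $h$ has type $1$ if and only if $Y$ is transient. Transience is equivalent to an inequality $\hE(f)\ge cf(0)^2$ for finitely supported $f$, and also to $\hE(f)\ge c\sum_Ff^2$. If $\theta=0$, this says that the type is $\eps$. If $\theta>0$, transience would contradict the minimality of $\theta$, so the type is $0$. In this case $\eps=0$ too, since $\la<\La$.\qed

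\section{Proof of Theorems \ref{t:main} and \ref{t:eig}}
{\it Proof of Theorem \ref{t:main}.} If $\al>-1$, or if $\al=-1$ and $d=1$, then $h=1$ is admissible. In the latter case $X$ is recurrent, so $\eps=0$. The result follows from Theorem \ref{t:q} and Lemma \ref{l:vol}.

If $\al=-1$ and $d\ge2$, take $h$ from Proposition \ref{p:h} and put
$$\widetilde q_t(x,y)=\frac{e^{\La t}p_t(x,y)}{h(x)h(y)}.$$
By (\ref{e:FK}), $q_t\le\widetilde q_t\le e^{\theta t}q_t$. Under the hypothesis either $\theta=0$ or $t\le1$, so we conclude in the same way.

Let $\al<-1$. By Lemma \ref{l:res}(2) with $h=1$, $X$ is transient and $B(0,n)$ has capacity comparable to $n^{d-2-\al}$. The Green function $g(x)=\int_0^\infty p_t(0,x)\,dt$ has integral $1$ against the equilibrium measure of this box, which is carried by $\{|x|=n\}$. The values of $g$ on this set are comparable, by (D3) if $d\ge2$ and by symmetry if $d=1$. Hence $g\asymp\<x\>^{2-d+\al}$, so $g$ is admissible.

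Since $\sL g\le0$, formula (\ref{e:FK}) and Theorem \ref{t:q} give $p_1(x,y)\le Cg(x)g(y)$. Also $g\in\ell^2(\nu)$, by (\ref{e:M}). So $e^{\sL}$ is a Hilbert--Schmidt operator, and $\la$ is an eigenvalue of $-\sL$ with an eigenfunction $h>0$. Transience forces $\la>0$. Now
$$h=e^\la e^{\sL}h\le Cg\qquad\text{and}\qquad h=\la\int_0^\infty e^{t\sL}h\,dt\ge\la h(0)g.$$
Thus $h$ is admissible. For this $h$ we have $p_t(x,y)=e^{-\la t}h(x)h(y)q_t(x,y)$. Theorem \ref{t:q} and Lemma \ref{l:vol} finish the proof.\qed

\noindent{\it Proof of Theorem \ref{t:eig}.} Here $d\ge2$, $\theta>0$, $h$ has type $0$, and $Y$ is recurrent. The form $\sE$ is a finite rank perturbation of a form bounded below by $\La$. So $\la$ is a simple eigenvalue with a positive eigenfunction. Since constants are not in $\ell^2(\nu)$, we have $\la>0$, and hence $\ka_0\in(0,m)$.

Put $\omega_0=\omega(\ka_0)=\La-\la$. By the spectral theorem, for $z,z'$ in a fixed finite set,
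\begin{equation}\label{e:core}
\widetilde q_s(z,z')\le Ce^{\omega_0s}\ \ (s\ge0),\qquad\widetilde q_s(z,z')\ge ce^{\omega_0s}\ \ (s\ge\tfrac12).
\end{equation}
Run independent copies $Y,Y'$ from $x,y$. Let $T,T'$ be their hitting times of $F$, and let $\xi=T+T'$. The potential $\theta1_F$ vanishes off $F$. So the strong Markov property and symmetry give
$$\widetilde q_t(x,y)=q_t^{F^c}(x,y)+\E\big[\widetilde q_{t-\xi}(Y_T,Y'_{T'});\xi\le t\big].$$
Write $J(t)=\E[e^{-\omega_0\xi};\xi\le t]$. By (\ref{e:core}),
\begin{equation}\label{e:two}
q_t(x,y)\vee ce^{\omega_0t}J(t-\tfrac12)\le\widetilde q_t(x,y)\le q_t(x,y)+Ce^{\omega_0t}J(t).
\end{equation}
By Theorem \ref{t:q} and Lemma \ref{l:metric}(3), $q_t$ accounts for the first term of $\Psi$.

The function $u=f_\ka/h\asymp\<\cdot\>^{-\ka}$ is bounded and satisfies $\hL u=\omega(\ka)u$ off $F$. Optional stopping therefore gives
\begin{equation}\label{e:lap}
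\E e^{-\omega(\ka)\xi}\asymp e^{-\ka\ell},\qquad0\le\ka\le m+1.
\end{equation}

{\it Upper bound.} We show that $J(t)\le Ce^{-\ka_0\ell-c(\ell-vt)_+^2/t}$ for $t\ge1$. First,
$$\P_x(T\le t)\inf_{z\in F,\ t\le s\le2t}q_s(z,0)\le q_{2t}(x,0).$$
So $\P_x(T\le t)\le Ce^{-c(\log\<x\>)^2/t}$ by Theorem \ref{t:q}, and $J(t)\le Ce^{-c\ell^2/t}$. This is enough when $\ell\ge C_1t$ with $C_1$ large. Next, for $0\le s\le1$, (\ref{e:lap}) gives
$$J(t)\le e^{(\omega(\ka_0+s)-\omega_0)t}\,\E e^{-\omega(\ka_0+s)\xi}\le Ce^{-\ka_0\ell-s(\ell-vt)+Cs^2t}.$$
When $\ell\le C_1t$, take $s=c(\ell-vt)_+/t$ with $c$ small.

{\it Lower bound.} We show that
\begin{equation}\label{e:low}
\widetilde q_t(x,y)\ge ce^{\omega_0t-\ka_0\ell-C(\ell-vt)_+^2/t}.
\end{equation}
Let $\Q$ be the probability measure with density proportional to $e^{-\omega_0\xi}$, and let $Z=\ell/v-\xi$. By (\ref{e:omega}), the inverse function of $\omega$ has derivative $1/v$ and negative second derivative at $\omega_0$. So (\ref{e:lap}) gives $s_0>0$ such that
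$$ce^{cs^2\ell}\le\E_\Q e^{sZ}\le Ce^{Cs^2\ell}\quad\text{for }0\le s\le2s_0.$$
The Paley--Zygmund inequality for $e^{sZ}$ yields
$$\Q(Z\ge cs\ell-C/s)\ge ce^{-Cs^2\ell}\quad\text{for }0<s\le s_0.$$
Put $z=(\ell/v-t)_++\frac12$ and $s=C_2(z+\sqrt\ell)/\ell$, with $C_2$ so large that $cs\ell-C/s\ge z$. There are constants $\ell_0,\delta>0$ such that $s\le s_0$ whenever $\ell_0\le\ell\le(v+\delta)t$. In this range
$$J(t-\tfrac12)\ge ce^{-\ka_0\ell}\,\Q(Z\ge z)\ge ce^{-\ka_0\ell-C(\ell-vt)_+^2/t},$$
and (\ref{e:low}) follows from (\ref{e:two}).

If $\ell\le\ell_0$, then (\ref{e:low}) follows from (\ref{e:core}). If $\ell\ge(v+\delta)t$, then $(\ell-vt)^2/t\asymp\ell^2/t\ge ct$. As $\rho(x,y)\le C(1+\ell)$, we have $\widetilde q_t\ge q_t\ge ce^{-C\ell^2/t}$, which again gives (\ref{e:low}).\qed

If $\al=-1$, $d\ge2$ and $\la\ge\La$, then Theorem \ref{t:main} and the bound $p_t(0,0)\le e^{-\la t}$ force $\la=\La$. Together with (\ref{e:omega}) and the last proof, this shows that $0<\la\le\La$ for every $d\ge2$.

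\medskip\noindent{\it Proof of Corollary \ref{c:q}.} (1) In the given range, $\Phi_t\asymp\rho^2/t$ by Lemma \ref{l:metric}(1). For $t\le1$ we have $\Theta_t(x)\asymp1/V_\rho(x,\sqrt t)$. For $t\ge1$ we have $V_\rho(x,\sqrt t)\le C\<x\>^{d-1}e^{C\sqrt t}$, while Theorems \ref{t:main} and \ref{t:eig} give
$$p_t(x,y)\le C(\<x\>\<y\>)^{-m}e^{-ct-c\rho(x,y)^2/t}.$$
So the upper bound holds, and the lower bound fails at $x=y=0$ as $t\to\infty$.

(2) Here $\Theta_t(x)\asymp1/V_\rho(x,\sqrt t)$ for all $t$, so the positive assertions follow from Lemma \ref{l:metric}(3). Take $x=-y=k$ and $t=\rho(x,y)/k$, and let $k\to\infty$. Then $\Phi_t\asymp(\log\log k)^2/t$, whereas $\rho^2/t\asymp(\log k)^2/t\to\infty$. The lower bound in Theorem \ref{t:main} now contradicts the upper bound in (\ref{e:chen}).\qed

\section{Proof of Theorem \ref{t:dim}}
We have already shown that $0<\la\le\La$.

(1) Let $d=2$, so that $\La\le\frac14$. Let $\nu'$ agree with $\nu$, except that $\nu'_0=1.01$. Let $\la'$ and $f\ge0$ be the first Dirichlet eigenvalue and eigenfunction of $\sE$ on a box $B=B(0,R)$, with respect to $\nu'$. It suffices to prove $\la'\ge\La$ for every $R$, since this gives (\ref{e:sub}). Suppose that $\la'<\La$.

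{\it Step 1: monotonicity.} Let $\mathcal C$ be the cone of nonnegative functions which are invariant under the symmetries of the square and nonincreasing in $|x_1|$ and in $|x_2|$. We claim that $f\in\mathcal C$.

By (\ref{e:gen}), $(\Delta+\mathcal D+W)f=0$ on $B$. Here $W(x)=\la'\nu'_x/\<x\>$ belongs to $\mathcal C$, $\mathcal Dg(0)=0$, and $\mathcal Dg(x)=|x|^{-1}\sum_{y\sim x,|y|>|x|}(g(y)-g(x))$ for $x\ne0$. For $g\in\mathcal C$,
$$\mathcal Dg(x)=\frac{j(x)}{|x|}\big(g(x^+)-g(x)\big),$$
where $j(x)$ counts the coordinates of modulus $|x|$, and $x^+$ is obtained by moving one of them outwards.

The operator $I+\Delta/8$ and multiplication by $W$ or by $1_B$ preserve $\mathcal C$. So does $I+\mathcal D/2$. Indeed, let $y$ be obtained from $x$ by moving a coordinate outwards. If $|y|>|x|$, then $g(y)$ lies between the values of $(I+\mathcal D/2)g$ at $y$ and at $x$. If $|y|=|x|$, then $j(y)\ge j(x)$, $g(y)\le g(x)$ and $g(y^+)\le g(x^+)$.

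Hence the nonnegative primitive matrix $P=1_B(10I+\Delta+\mathcal D+W)$ on $B$ preserves $\mathcal C$, and $Pf=10f$. By the Perron--Frobenius theorem, $f$ is a multiple of $\lim_k10^{-k}P^k1_B$. This proves the claim.

Both $f$ and $\<x\>^{-2}$ are nonincreasing outwards along every edge. Therefore
\begin{equation}\label{e:en}
\sum_e\frac{(\nabla_ef)^2}{\mu_e}\le\sE(f,\<\cdot\>^{-2}f)=\la'\sum_x\frac{f(x)^2\nu'_x}{\<x\>^2}\le\frac14\Big(1.01+\frac{4\pi^2}3\Big)f(0)^2<3.55f(0)^2.
\end{equation}

{\it Step 2: interpolation.} Cut each unit square along the diagonal parallel to the bisector of its quadrant. The norm $|z|$ is affine on each triangle. Let $\phi_x$ be the piecewise affine hat function at $x$, and put $G=\sum_xf(x)\phi_x$. Each triangle $T$ has a radial leg, along which $|z|$ changes, and a tangential leg, along which it is constant. Let $u_T$ and $w_T$ be the decrements of $f$ along these two legs, so that $|\nabla G|_2^2=u_T^2+w_T^2$ on $T$.

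The two triangles containing a tangential edge at level $n$ have $\int_T|z|\,dz=\frac12(n\pm\frac13)$. A triangle with radial leg $e$ has $\int_T|z|\,dz\le\frac12\mu_e-\frac16$. Hence
\begin{equation}\label{e:a}
\int|z|\,|\nabla G|_2^2\,dz\le\sE(f)-\frac16\sum_Tu_T^2.
\end{equation}

Next, $\int\phi_0/|z|=4$. A point $x$ with $|x|=n\ge1$ lies in six triangles, so $\int\phi_x=1$. Also $\int\phi_x|z|=\frac n2+\frac1{12}\sum_y|y|$, the sum being over its six neighbors in the triangulation. This equals $n+\frac16$ at the eight points on the axes and diagonals, and $n$ at all other points. We have $f\le f(0)$ and $8\sum_{n\ge1}\frac1{n(6n+1)}<2$. So Jensen's inequality gives
\begin{equation}\label{e:b}
\sum_xf(x)^2\int\frac{\phi_x}{|z|}\,dz\ge\|f\|^2+3f(0)^2-2f(0)^2=\|f\|^2+f(0)^2.
\end{equation}

Finally, $\sum_xf(x)^2\phi_x-G^2=\sum_{\{x,y\}}\phi_x\phi_y(f(x)-f(y))^2$. For distinct vertices $x,y$ of $T$, the integral $\int_T\phi_x\phi_y/|z|$ is at most $\frac1{12}$ if $0\in T$, and at most $\frac1{24n}$ if $T\subset\{|z|\ge n\}$. For the two triangles containing a tangential edge at level $n$, these bounds add up to at most $\frac1{8n}$. Since $u^2+w^2+(u+w)^2\le8u^2+\frac{13}6w^2$,
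\begin{equation}\label{e:c}
\int\frac{\sum_xf(x)^2\phi_x-G^2}{|z|}\,dz\le\frac23\sum_Tu_T^2+\frac{13}{48}\sum_e\frac{(\nabla_ef)^2}{\mu_e}.
\end{equation}
Combine (\ref{e:hardy}) with (\ref{e:en})--(\ref{e:c}). As $\frac23\La\le\frac16$ and $\frac{13}{48}\cdot3.55<0.97$, we get
$$\sE(f)\ge\La\big(\|f\|^2+0.03f(0)^2\big).$$
This contradicts $\sE(f)=\la'(\|f\|^2+0.01f(0)^2)$, and (1) is proved.

\medskip
(2) Let $f(x)=\prod_i(2-|x_i|)_+$. Then $\|f\|^2=6^d$ and $\sE(f)=d\,6^{d-1}(2+4)$, so $\la\le d$.

To bound $\La$ from below, let $k=3\pi/8$ and consider the vector field $V_i(z)=k\tan(kz_i/|z|)$. It is locally Lipschitz away from $0$. Expanding $\int|z|\,\big|\nabla G+VG/|z|\big|_2^2\ge0$ and integrating by parts gives
$$\int|z|\,|\nabla G|_2^2\,dz\ge\int\big(|z|\,{\rm div}\,V-|V|_2^2\big)\frac{G^2}{|z|}\,dz.$$
At points with a unique coordinate of maximal modulus, $|z|\,{\rm div}\,V-|V|_2^2=(d-1)k^2-k^2\tan^2k$. Since $\La$ is the best constant in (\ref{e:hardy}),
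$$\La\ge\frac{9\pi^2}{64}\big(d-4-2\sqrt2\big).$$
The right side exceeds $d$ for $d\ge25$.\qed

\section{Proof of Theorem \ref{t:col}}
If $d=1$, Theorem \ref{t:main} gives $\int_1^\infty p_t(0,0)^2dt=\infty$. So the chain $(X,X')$ is recurrent, and the walks meet at the origin at arbitrarily large times.

Let $d\ge2$. We may start both walks at $0$, since $(X_1,X'_1)$ then takes every value with positive probability. For $h=1$ we have $L_i^2/M_i\asymp2^{-i(d-1)}$. By Lemma \ref{l:res}, $X$ is transient and
\begin{equation}\label{e:occ}
\sup_z\E_z\int_0^\infty1_{A_k}(X_t)\,dt\le C.
\end{equation}

We first show that the time at which $X$ visits $A_k$ is spread out. Let $\sigma_k$ be the hitting time of $\{|x|=2^k\}$, and put $Z_k=X_{\sigma_k}$. Given the sequence $(Z_k)$, the increments $\sigma_{k+1}-\sigma_k$ are independent.

Let $k\ge2$, $|z|=2^k$ and $|z'|=2^{k+1}$, and let $\pi$ be the uniform law on $B(z,2^{k-2})$. By (D1),
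$$\P_z(X_s\in\cdot\,,\ \sigma_{k+1}>s)\ge c\pi\quad\text{for }s=1\text{ and }s=3.$$
An interval $I$ of length $1$ cannot contain both $1+\sigma_{k+1}$ and $3+\sigma_{k+1}$. So the Markov property at the times $1$ and $3$, followed by the elliptic Harnack inequality, gives
$$2\P_z(\sigma_{k+1}\notin I,\ Z_{k+1}=z')\ge c\P_\pi(Z_{k+1}=z')\ge c\P_z(Z_{k+1}=z').$$
Thus, given $(Z_k)$, each of these increments falls in any unit interval with probability at most $1-c$.

The Kolmogorov--Rogozin inequality \cite{Rg} says that a sum of $k$ independent variables with this property falls in any unit interval with probability at most $Ck^{-1/2}$. Hence $\P_0(\sigma_k\in I\mid Z_k)\le Ck^{-1/2}$. In particular $X$ does not explode. By the strong Markov property at $\sigma_k$ and (\ref{e:occ}),
$$\int_I\P_0(X_s\in A_k)\,ds\le Ck^{-1/2}.$$
Extend $p_t(0,\cdot)$ by zero to $t<0$; it still solves the heat equation far from the origin. For large $k$, $y\in A_k$ and $t>0$, the parabolic Harnack inequality, chained as in (D3), yields
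$$\P_0(X_t=y)\le C2^{-kd}\int_{t+1}^{t+2}\P_0(X_s\in A_k)\,ds\le C2^{-kd}k^{-1/2}.$$
Let $H_k$ be the total time for which $X_t=X'_t\in A_{k-1}\cup A_k\cup A_{k+1}$. The last bound and (\ref{e:occ}) give
\begin{equation}\label{e:H}
\E_{0,0}H_k\le C2^{-kd}k^{-1/2}.
\end{equation}

On the other hand, let $z\in A_k$, $t\le1$ and $|y-z|\le2^{k-2}\sqrt t$. Theorem \ref{t:main} gives $\P_z(X_t=y)\ge c(1+4^kt)^{-d/2}$. Therefore
$$\E_{z,z}H_k\ge c\int_0^1(1+4^kt)^{-d/2}dt\ge\begin{cases}ck4^{-k},&d=2;\\ c4^{-k},&d\ge3.\end{cases}$$
Apply the strong Markov property at the first collision in $A_k$, and use (\ref{e:H}). The probability of a collision in $A_k$ is at most $Ck^{-3/2}$ if $d=2$, and at most $C2^{-k(d-2)}$ if $d\ge3$. By the Borel--Cantelli lemma, almost surely all collisions occur in a finite set. Since $X$ is transient, the set of collision times is bounded.\qed

\begin{thebibliography}{99}
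\bibitem{Al} N. Alpay. Sharp discrete Hardy constants in low dimensions. arXiv:2610.05421.
\bibitem{ADS} S. Andres, J.-D. Deuschel and M. Slowik. Heat kernel estimates and intrinsic metric for random walks with general speed measure under degenerate conductances. {\it Electron. Commun. Probab.} 24 (2019), no. 5.
\bibitem{BHY} F. Bauer, B. Hua and S.-T. Yau. Sharp Davies--Gaffney--Grigor'yan lemma on graphs. arXiv:1604.01911.
\bibitem{Bo} H. Bouton. Upper and lower bounds for heat kernels with very strong degeneracy. arXiv:2610.29325.
\bibitem{Ch} X. Chen. Gaussian bounds and collisions of variable speed random walks on lattices with power law conductances. arXiv:1507.05297.
\bibitem{Da} E. B. Davies. Large deviations for heat kernels on graphs. {\it J. London Math. Soc.} 47 (1993), 65--72.
\bibitem{D97} T. Delmotte. In\'egalit\'e de Harnack elliptique sur les graphes. {\it Colloq. Math.} 72 (1997), 19--37.
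\bibitem{D99} T. Delmotte. Parabolic Harnack inequality and estimates of Markov chains on graphs. {\it Rev. Mat. Iberoamericana} 15 (1999), 181--232.
\bibitem{FS} E. B. Fabes and D. W. Stroock. A new proof of Moser's parabolic Harnack inequality using the old ideas of Nash. {\it Arch. Rational Mech. Anal.} 96 (1986), 327--338.
\bibitem{GT} D. Gilbarg and N. S. Trudinger. {\it Elliptic Partial Differential Equations of Second Order}, 2nd ed. Springer, 1983.
\bibitem{GS1} A. Grigor'yan and L. Saloff-Coste. Dirichlet heat kernel in the exterior of a compact set. {\it Comm. Pure Appl. Math.} 55 (2002), 93--133.
\bibitem{GS2} A. Grigor'yan and L. Saloff-Coste. Stability results for Harnack inequalities. {\it Ann. Inst. Fourier} 55 (2005), 825--890.
\bibitem{Gu} S. Gupta. Discrete functional inequalities on lattice graphs. arXiv:2403.10270.
\bibitem{KPP} M. Keller, Y. Pinchover and F. Pogorzelski. Criticality theory for Schr\"odinger operators on graphs. {\it J. Spectr. Theory} 10 (2020), 73--114.
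\bibitem{KR} M. Keller and C. Rose. Gaussian upper bounds for heat kernels on graphs with unbounded geometry. arXiv:2206.04690.
\bibitem{KV} L. Koralov and B. Vainberg. Global limit theorem for parabolic equations with a potential. arXiv:2106.13307.
\bibitem{LP} D. A. Levin and Y. Peres. P\'olya's theorem on random walks via P\'olya's urn. {\it Amer. Math. Monthly} 117 (2010), 220--231.
\bibitem{MS} G. Metafune and C. Spina. Heat kernel estimates for some elliptic operators with unbounded diffusion coefficients. arXiv:1101.3978.
\bibitem{Rg} B. A. Rogozin. An estimate for concentration functions. {\it Theory Probab. Appl.} 6 (1961), 94--97.
\bibitem{Ro} C. Rose. Off-diagonal upper heat kernel bounds on graphs with unbounded geometry. arXiv:2502.20239.
\end{thebibliography}
\end{document}
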